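\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
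\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\divi}{\operatorname{div}}

\title[Structure theorems on Fano contractions]{A short proof of the dynamical Iitaka structure theorems on Fano contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two structure theorems of Meng, Wang and Yang for surjective endomorphisms of Mori fibre spaces. It rests on a Riemann--Roch computation on the geometric generic fibre and a growth estimate for Weil divisors. The proof needs neither a Zariski dense orbit nor the smoothness of the contraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

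The ground field $\kk$ is algebraically closed and has characteristic zero.

\subsection{Dynamical Iitaka dimension and fibration}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$, with ramification divisor $R_f$ and first dynamical degree $\delta_f$. A dominant rational map $\pi\colon X\dashrightarrow Y$ is \emph{$f$-equivariant} if $\pi\circ f=f|_Y\circ\pi$ for a surjective endomorphism $f|_Y$ of $Y$. Meng and Zhang \cite{MZ23} built such a map from the iterated pullbacks of $R_f$. It is called the $f$-Iitaka fibration of $R_f$, and the dimension of its base is the dynamical Iitaka dimension $\kappa_f(X,R_f)$; see Section \ref{sec: iitaka}.

The construction gives no information when $\kappa_f(X,R_f)=0$. Excluding this case is the main difficulty in the theorems below.

\subsection{Structure theorems}
An \emph{extremal Fano contraction} is the contraction $X\to Y$ of a $K_X$-negative extremal ray with $\dim Y<\dim X$. We prove the main results of Meng, Wang and Yang \cite{MWY25} in the following form.

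\begin{theorem}\label{thm: abelian}
Let $\pi\colon X\to Y$ be an extremal Fano contraction from a smooth projective variety onto an abelian variety with $\dim Y>0$. Let $f$ be a surjective endomorphism of $X$ with $\delta_f>\delta_{f|_Y}$. Then:
\begin{enumerate}
\item $f^*R_f\equiv\delta_fR_f$.
\item The $f$-Iitaka fibration $\varphi\colon X\dashrightarrow Z$ of $R_f$ is an $f$-equivariant dominant rational map with $0<\dim Z<\dim X$, and $f|_Z$ is $\delta_f$-polarized.
\end{enumerate}
\end{theorem}

Here $f|_Y$ always exists. Indeed, the contracted ray is spanned by a rational curve, so $\pi\circ f$ contracts it too and factors through $\pi$.

\begin{theorem}\label{thm: rho1}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$, and let $\pi\colon X\to Y$ be an $f$-equivariant extremal Fano contraction. If $\rho(Y)=1$ and $\delta_f>\delta_{f|_Y}=1$, then both conclusions of Theorem \ref{thm: abelian} hold.
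\end{theorem}

\begin{remark}
Theorem \ref{thm: abelian} is \cite[Theorem 1.3]{MWY25} without the hypothesis that $f$ has a Zariski dense orbit. Theorem \ref{thm: rho1} is \cite[Theorem 1.5]{MWY25} without the hypothesis that $\pi$ is smooth.
\end{remark}

The core of both theorems is one statement, valid over an arbitrary base.

\begin{theorem}\label{thm: pos}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$, and let $\pi\colon X\to Y$ be an $f$-equivariant extremal Fano contraction with $\dim Y>0$. If $\delta_f>\delta_{f|_Y}$, then $\kappa_f(X,R_f)>0$.
\end{theorem}

The original proof passes through the toric criterion \cite[Theorem 1.6]{MWY25}. We do not use this criterion, but it follows quickly from our method.

\begin{theorem}\label{thm: toric}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$, and let $\pi\colon X\to Y$ be an $f$-equivariant fibration whose general fibre is Fano. Let $D$ be a reduced divisor with $K_X+D$ numerically $\pi$-trivial and $f^*D=qD$, where $q>1$. Then the general fibre of $(X,D)\to Y$ is a toric pair.
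\end{theorem}

\subsection{Kawaguchi--Silverman conjecture}
Take $\kk=\overline{\Q}$ and a Weil height $h_H\ge 1$ attached to an ample divisor $H$. The Kawaguchi--Silverman conjecture (KSC, \cite{KS16a}) predicts that the arithmetic degree $\alpha_f(x)=\lim h_H(f^n(x))^{1/n}$ equals $\delta_f$ whenever the orbit of $x$ is Zariski dense. The reduction in \cite[Section 8]{MWY25} now gives the following.

\begin{corollary}\label{cor: ksc}
Let $X\to Y$ be an extremal Fano contraction of a smooth projective variety. If $Y$ is an abelian variety or $\rho(Y)=1$, then every surjective endomorphism of $X$ satisfies KSC.
\end{corollary}

The abelian case is \cite[Corollary 1.8]{MWY25}. For $\rho(Y)=1$, the case of projective bundles is in \cite[Corollary 1.9]{MWY25}.

\subsection{New ingredients and comments}
The proof in \cite{MWY25} is the only earlier one we know, and we keep its outline. If $\kappa_f(X,R_f)=0$, the ramification lies in an $f^{-1}$-invariant divisor. Logarithmic forms give a linear relation among the components of this divisor on a fibre. The relation extends to a finite cover of $X$, which contradicts $\kappa_f(X,R_f)=0$. We replace the two substantial steps.

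\smallskip
\noindent\textbf{Finding the relation.}
In \cite{MWY25} the relation comes from Theorem \ref{thm: toric}, proved there by a relative form of the method of Hwang--Nakayama \cite{HN11} and Meng--Zhang \cite{MZ19}. That proof uses log canonicity, relative Harder--Narasimhan filtrations, the flatness theorem of \cite{GKP16}, the simple connectedness of Fano manifolds, and the characterization of toric pairs in \cite{BMSZ18}. We need none of these. Serre vanishing and Riemann--Roch count the logarithmic forms (Lemma \ref{lem: rr}), and the residue theorem turns them into relations (Proposition \ref{prop: units}).

The vanishing half of Lemma \ref{lem: rr} is the trace argument of Kawakami and Totaro \cite{KT23,Tot23}. For reflexive sheaves invariant under an int-amplified endomorphism, Meng and Zhong \cite[Section 4]{MZg24} obtained a related flatness theorem by positivity methods; see \cite{MYY24} for another route to toric structures. To avoid moving fibres, we view $f$ as a twisted endomorphism of the geometric generic fibre. This point of view is developed by Abboud and Xie \cite{AX26}.

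\smallskip
\noindent\textbf{Extending the relation.}
In \cite{MWY25} the cover must be made smooth and its reducible fibres controlled, by a separate argument for each theorem. This is where the two extra hypotheses enter, and \cite[Section 1.4]{MWY25} names the singularities of the cover as the chief obstacle to further progress. Lemma \ref{lem: weil} applies to any normal cover, so these arguments disappear. Its second step is a version for Weil divisors of \cite[Proposition 6.3]{MMSZZ22}. The cover itself is a Galois-theoretic variant of the base change in \cite[Lemma 5.1]{MZg24}.

\smallskip
Assertion (1) is the easier part, and there we follow \cite[Section 7]{MWY25}. In place of the cone decompositions we use one pushforward identity (cf.~\cite[Proposition 8.4]{MZ22}). Apart from textbook results, the proofs of Theorems \ref{thm: abelian} and \ref{thm: rho1} quote only the general facts on $f$-Iitaka fibrations stated in Section \ref{sec: iitaka}, which the original proof also quotes.

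\subsection{Structure of the paper}
Sections \ref{sec: prelim} and \ref{sec: iitaka} contain notation and background. We find the relation in Section \ref{sec: units} and extend it in Section \ref{sec: pos}, which proves Theorem \ref{thm: pos}. The structure theorems are proved in Section \ref{sec: main}. Section \ref{sec: further} treats Theorem \ref{thm: toric} and Corollary \ref{cor: ksc}, and is not needed for them.

\section{Preliminaries}\label{sec: prelim}

\subsection{Varieties and divisors}
For a normal projective variety $W$, we write $\N^1(W)$ for the space of $\R$-Cartier divisors modulo numerical equivalence $\equiv$, and $\rho(W)$ for its dimension. The group of Weil divisors modulo linear equivalence is $\Cl(W)$. Weil divisors pull back under finite surjective morphisms of normal varieties, and this preserves effectivity and linear equivalence. Given a surjective morphism $W\to Y$, a divisor is \emph{horizontal} if all its components dominate $Y$, and \emph{vertical} if none does.

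\subsection{Endomorphisms and dynamical invariants}
A surjective endomorphism $f$ of a projective variety is finite, and $\delta_f\ge1$ is the spectral radius of $f^*$ on $\N^1$. It is \emph{$q$-polarized} if $f^*H\sim qH$ for an ample divisor $H$ and an integer $q>1$.

\begin{notation}\label{not: setup}
In the situation of Theorem \ref{thm: pos}, put
\[
g=f|_Y,\qquad q=\delta_f>\delta_g,\qquad m=\dim Y>0,\qquad d=\dim X-m>0.
\]
Recall that $\pi^*\N^1(Y)$ is a hyperplane in $\N^1(X)$. Since $q>\delta_g$, we have
\begin{equation}\label{eq: slow}
q^{-n}(g^n)^*\longrightarrow 0\quad\text{on }\N^1(Y)\text{ as }n\to\infty.
\end{equation}
\end{notation}

\begin{lemma}\label{lem: L}
In Notation \ref{not: setup}, $q$ is an integer, and there is a nef and $\pi$-ample rational class $L$ with
\[
f^*L\equiv qL,\qquad \N^1(X)=\pi^*\N^1(Y)\oplus\R L.
\]
Moreover, $\deg f=q^d\deg g$, and $L$ is not big.
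\end{lemma}

\begin{proof}
On the line $\N^1(X)/\pi^*\N^1(Y)$, the map $f^*$ preserves a lattice and the ray of ample classes. So it is multiplication by a positive integer, which equals $q$ because $\delta_f>\delta_g$. For $H$ ample, let $L$ be the projection of $H$ to the $q$-eigenline along $\pi^*\N^1(Y)$. It is rational and $\pi$-ample. It is nef because $L=\lim q^{-n}(f^n)^*H$ by \eqref{eq: slow}.

Let $A$ be ample on $Y$. Pulling back $L^d\cdot(\pi^*A)^m>0$ by $f$ gives $\deg f=q^d\deg g$. Since $((g^n)^*A)^m=(\deg g)^nA^m$, \eqref{eq: slow} gives $\deg g<q^m$. Thus $q^{d+m}L^{d+m}=(\deg f)L^{d+m}$ forces $L^{d+m}=0$.
\end{proof}

\subsection{The geometric generic fibre}\label{subsec: twisted}
Let $F$ be a projective variety over an algebraically closed field of characteristic zero. A \emph{twisted endomorphism} of $F$ is a finite surjective morphism of schemes $\phi\colon F\to F$ lying over an automorphism of that field. In other words, $\phi$ is an ordinary finite surjective morphism onto a conjugate of $F$, followed by the canonical isomorphism of schemes from this conjugate to $F$. That isomorphism respects differentials, dimensions of cohomology groups, Chern classes and intersection numbers. Hence the usual pullback and projection formulas hold for $\phi$. If $F$ is smooth, then $\phi$ is flat.

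Let $\pi\colon X\to Y$ be an $f$-equivariant fibration with $X$ smooth, and put $g=f|_Y$ and $K=\kk(Y)$. As $K$ is finite over $g^*K$, the embedding $g^*\colon K\to K$ extends to an automorphism $\sigma$ of an algebraic closure $\Kb$. Put
\[
F=X\times_Y\Spec\Kb,\qquad \phi=f\times\Spec\sigma.
\]
Then $F$ is a smooth projective variety over $\Kb$, and $\phi$ is a twisted endomorphism. It acts on the function field $\kk(X)\otimes_K\Kb$ of $F$ as $f^*\otimes\sigma$. It is \'etale wherever $f$ is, because $\Omega^1_F$ is a quotient of the pullback of $\Omega^1_X$.

\section{Dynamical Iitaka fibration}\label{sec: iitaka}

Here $f$ is any surjective endomorphism of a normal projective variety $X$, and $D$ is a $\Q$-Cartier divisor.

\begin{definition}[{\cite[Section 4]{MZ23}}]
Let $V_f(D)\subseteq\Pic(X)\otimes\Q$ be the span of the classes $(f^*)^iD$ with $i\in\Z$. It has finite dimension by \cite[Proposition 3.7]{MZ22}. The \emph{dynamical Iitaka dimension} $\kappa_f(X,D)$ is the largest Iitaka dimension of an element of $V_f(D)$.
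\end{definition}

If $D$ is effective, this maximum is attained by $\sum_{i=0}^{t-1}(f^i)^*D$ for all large $t$, since the summands are effective and span $V_f(D)$.

\begin{theorem}[{\cite[Theorems 4.6 and 4.8]{MZ23}}]\label{thm: fibration}
Suppose $\kappa_f(X,D)\ge0$. There is an $f$-equivariant dominant rational map $\varphi\colon X\dashrightarrow Z$ onto a normal projective variety of dimension $\kappa_f(X,D)$, whose graph is equidimensional over $Z$, and which is birational to the Iitaka fibration of every element of $V_f(D)$ of maximal Iitaka dimension. If $f^*D\equiv qD$ with $q>1$, and $\kappa(X,D)>0$, then $f|_Z$ is $q$-polarized.
\end{theorem}

The map $\varphi$ is the \emph{$f$-Iitaka fibration} of $D$. It depends on $D$ only through $V_f(D)$.

\section{Units on the generic fibre}\label{sec: units}

\begin{notation}\label{not: fibre}
Let $F$ be a smooth projective variety of dimension $d\ge1$ over an algebraically closed field of characteristic zero. Let $D$ be a reduced ample divisor on $F$. Let $\phi$ be a twisted endomorphism of $F$ which is \'etale outside $D$ and satisfies $\phi^*D=qD$ for an integer $q>1$. In particular, $\deg\phi=q^d$.
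\end{notation}

\begin{lemma}\label{lem: rr}
In Notation \ref{not: fibre}, let $\EE$ be a coherent sheaf with $\phi^*\EE\cong\EE$. Then $H^i(F,\EE)=0$ for $i>0$, and $h^0(F,\EE)=\rank\EE$.
\end{lemma}

\begin{proof}
The map $\psi=\phi^n$ has ramification index $q^n$ along $D$. So a function with poles of order less than $q^n$ along $D$, and no other poles, has regular trace. Hence the normalized trace splits the inclusion $\OO_F\to\psi_*\OO_F((q^n-1)D)$. Tensoring with $\EE$ and using $\psi^*\EE\cong\EE$, we get injections
\[
H^i(F,\EE)\hookrightarrow H^i\big(F,\EE((q^n-1)D)\big).
\]
For $i>0$ and $n\gg0$, the right side is zero by Serre vanishing. In particular, $\chi(\OO_F)=1$.

Fix $i>0$ and let $c=\ch_i(\EE)$. There is a constant $C$ such that
\[
|c\cdot\Gamma|\le C\,(D^i\cdot\Gamma)\quad\text{for every effective $i$-cycle }\Gamma.
\]
Indeed, this statement does not involve $\phi$, so we may check it over $\mathbb{C}$. There it follows by comparing a smooth form representing $c$ with the $i$-th power of a K\"ahler form in $c_1(D)$.

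Since $\phi$ is flat, $\phi^*c=c$. Given an effective $i$-cycle $\Gamma$, the effective $\Q$-cycles $\Gamma_n=q^{-nd}(\phi^n)^*\Gamma$ therefore satisfy
\[
c\cdot\Gamma_n=c\cdot\Gamma,\qquad D^i\cdot\Gamma_n=q^{-ni}\,D^i\cdot\Gamma\longrightarrow0.
\]
So $\ch_i(\EE)$ is numerically trivial for every $i>0$. By Hirzebruch--Riemann--Roch,
\[
h^0(F,\EE)=\chi(\EE)=\rank\EE\cdot\chi(\OO_F)=\rank\EE.\qedhere
\]
\end{proof}

Let $\hat\Omega^1_F(\log D)$ be the reflexive extension to $F$ of the usual bundle of logarithmic $1$-forms on $F\setminus\operatorname{Sing}D$. Pullback of forms gives an isomorphism
\begin{equation}\label{eq: log}
\phi^*\hat\Omega^1_F(\log D)\xrightarrow{\ \sim\ }\hat\Omega^1_F(\log D).
\end{equation}
Indeed, both sides are reflexive because $\phi$ is flat, so it is enough to check this in codimension one. There the determinant of the map vanishes along $R_\phi+D-\phi^*D$, which is zero since $R_\phi=(q-1)D$.

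\begin{proposition}\label{prop: units}
In Notation \ref{not: fibre}, there are invertible regular functions $u_1,\dots,u_d$ on $F\setminus D$ whose divisors on $F$ are linearly independent.
\end{proposition}

\begin{proof}
The components $D_1,\dots,D_s$ of $D$ are permuted by $\phi^{-1}$, so after iteration $\phi^*D_j=qD_j$ for all $j$. By \eqref{eq: log} and Lemma \ref{lem: rr}, the space $\Lambda=H^0(F,\hat\Omega^1_F(\log D))$ has dimension $d$.

We claim that the residue $r_j=\res_{D_j}\omega$ of any $\omega\in\Lambda$ is constant. We may assume $d\ge2$. A priori, $r_j$ is a rational function on the normalization of $D_j$. The twisted endomorphism $\phi_j$ induced on this normalization multiplies the ample class given by $D$ by $q$. So $\phi_j^*$ multiplies degrees of divisors by $q$. On the other hand, the functions
\[
(\phi_j^n)^*r_j=q^{-n}\res_{D_j}\big((\phi^n)^*\omega\big)
\]
all lie in the finite-dimensional space $\res_{D_j}\Lambda$, so their polar divisors have bounded degree. Hence $r_j$ has no pole, and the claim follows.

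Lemma \ref{lem: rr} gives $H^1(F,\OO_F)=0$, so $H^0(F,\Omega^1_F)=0$ by Hodge symmetry. Thus $\omega\mapsto(r_1,\dots,r_s)$ is injective on $\Lambda$. If $C$ is a general complete intersection curve of very ample divisors, the residue theorem for $\omega|_C$ gives
\[
\sum_{j=1}^s r_j\,(D_j\cdot C)=0.
\]
As $C$ varies, these equations form a linear system with integer coefficients and with $d$ independent solutions. So the system has $d$ independent integer solutions $(a_j)$. Each divisor $\sum a_jD_j$ has degree zero on all these curves, and is therefore numerically trivial by the Hodge index theorem. Since $H^1(F,\OO_F)=0$, a positive multiple of it is principal.
\end{proof}

\section{Positivity of dynamical Iitaka dimension}\label{sec: pos}

We keep Notation \ref{not: setup}. The next lemma will extend a linear equivalence from the generic fibre to the total space.

\begin{lemma}\label{lem: weil}
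Let $p\colon W\to X$ be a finite surjective morphism from a normal variety, and let $h\colon W\to W$ be a morphism with $p\circ h=f\circ p$. Let $E$ be a Weil divisor on $W$ such that $h^*E\sim qE$ and $E\sim V$ for a divisor $V$ which is vertical over $Y$. Then $E\sim_\Q0$.
\end{lemma}

\begin{proof}
Note that $h$ is finite and surjective. Put $\tau=\pi\circ p$. Let $\mu\colon W'\to W$ be any resolution, and denote strict transforms by a prime. Let $W'\to T$ be the Albanese morphism and $\alpha\colon W\dashrightarrow T$ the induced map. It is defined in codimension one, so it gives a homomorphism
\[
\alpha^*\colon\Pic^0(T)\cong\Pic^0(W')\xrightarrow{\ \mu_*\ }\Cl(W).
\]
This is injective, because a numerically trivial $\mu$-exceptional divisor is zero by the negativity lemma \cite[Lemma 3.39]{KM98}.

\smallskip
\noindent\textbf{Step 1: $kE\sim\alpha^*P$ for some $k>0$ and $P\in\Pic^0(T)$.}
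Choose an effective Cartier divisor $A$ on $Y$ with $\tau^*A\pm V\ge0$, and put
\[
V_n=q^{-n}\big((h^n)^*V\big)',\qquad A_n=q^{-n}\mu^*\tau^*(g^n)^*A.
\]
Then $A_n\pm V_n$ are effective, and $A_n\to0$ in $\N^1(W')$ by \eqref{eq: slow}. As the pseudo-effective cone is closed and contains no line, $V_n\to0$.

Since $q^nE\sim(h^n)^*V$, the class $E'-V_n$ lies in the subspace of $\N^1(W')$ spanned by the $\mu$-exceptional divisors. Letting $n\to\infty$, we see that $E'$ lies in this rational subspace. Hence $kE'+N$ is algebraically trivial for some $k>0$ and some exceptional divisor $N$. Now apply $\mu_*$.

\smallskip
\noindent\textbf{Step 2: $P$ is torsion.}
Rational maps from $W'$ to abelian varieties are morphisms. So the universal property of $T$ gives $\alpha\circ h=\lambda\circ\alpha+t$, where $\lambda$ is a group endomorphism of $T$ and $t\in T$. Since $h$ is finite and $P$ is invariant under translations, $h^*\alpha^*P=\alpha^*\lambda^*P$. Thus $h^*E\sim qE$ and the injectivity of $\alpha^*$ give $(\lambda-q)^*P=0$. It remains to show that $\lambda-q$ is an isogeny.

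If it is not, then $\alpha$ induces a nonconstant map $\beta\colon W\dashrightarrow T/(\lambda-q)T$. As $q>1$, we can translate $\beta$ so that $\beta\circ h=q\beta$. A symmetric very ample divisor then pulls back under $\beta$ to the class of a nonzero effective Weil divisor $G$ with $h^*G\sim q^2G$. So the degree of $(h^n)^*G$, with respect to a fixed ample divisor, grows like $q^{2n}$. But $G\le p^*H$ for some effective divisor $H$ on $X$. Hence $(h^n)^*G\le p^*(f^n)^*H$, and the latter has degree $O(q^n)$ by Lemma \ref{lem: L} and \eqref{eq: slow}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pos}]
Assume $\kappa_f(X,R_f)=0$, and put $R_t=\sum_{i=0}^{t-1}(f^i)^*R_f$. Then $\kappa(X,R_t)=0$, that is,
\begin{equation}\label{eq: const}
H^0(X\setminus\Supp R_t,\OO_X)=\kk\quad\text{for all }t\ge1.
\end{equation}

\smallskip
\noindent\textbf{Step 1: a unit on the generic fibre.}
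As $V_f(R_f)$ has finite dimension, there is a relation $(f^t)^*R_f\sim_\Q\sum_{i=0}^{t-1}a_i(f^i)^*R_f$ with $t\ge1$ and $a_i\in\Q$. By \eqref{eq: const} it is an equality of divisors. So $S=\Supp R_t$ satisfies $f^{-1}(S)\subseteq S$. Since $f$ is finite and surjective, $f^{-1}$ permutes the components of $S$. Every iterate of $f$ is \'etale outside $S$. Keeping $S$ fixed, we replace $f$ by an iterate so that $f^{-1}$ fixes each component.

Let $D$ be the horizontal part of $S$. It is nonzero, because $R_f\sim K_X-f^*K_X$ is congruent to the $\pi$-ample class $(1-q)K_X$ modulo $\pi^*\N^1(Y)$. A horizontal prime divisor has positive degree on a general fibre, so it is a positive multiple of $L$ modulo $\pi^*\N^1(Y)$. Hence $D$ is $\pi$-ample and $f^*D=qD$.

Thus the pair $(F,\phi)$ of Section \ref{subsec: twisted} and the divisor $D|_F$ satisfy Notation \ref{not: fibre}. By Proposition \ref{prop: units}, there is a rational function $u$ on $F$ whose divisor $E_F$ is nonzero and supported on $D|_F$. After a further iteration, $\phi^{-1}$ fixes each component of $D|_F$. Then $\phi^*E_F=qE_F$, so
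\begin{equation}\label{eq: unit}
\phi^*u=c\,u^q\quad\text{for some }c\in\Kb^{\times}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the cover.}
Let $K'$ be the fixed field of the stabilizer of $E_F$ in $\Gal(\Kb/K)$. It is finite over $K$. By Hilbert's Theorem 90, we may rescale $u$ so that it lies in the field $M=\kk(X)\otimes_KK'$. Then $\phi^*u$ is defined over the compositum $K\sigma(K')$. Its divisor is $qE_F$, so $K'\subseteq K\sigma(K')$. On the other hand,
\[
[K\sigma(K'):K]\le[\sigma(K'):\sigma(K)]=[K':K].
\]
Hence $K'=K\sigma(K')$, and so $\phi^*M\subseteq M$.

Let $p\colon W\to X$ be the normalization of $X$ in $M$. The embedding $\phi^*|_M$ extends $f^*$, so it defines a morphism $h\colon W\to W$ with $p\circ h=f\circ p$.

\smallskip
\noindent\textbf{Step 3: the contradiction.}
Write $\divi_W(u)=E-V$ with $E$ horizontal and $V$ vertical over $Y$. The generic fibre of $W\to Y$ is $X\times_Y\Spec K'$, and $E$ pulls back to $E_F$ on $F$. So $E\ne0$ and $\Supp E\subseteq p^{-1}(S)$. The map $h^*$ preserves both horizontal and vertical divisors. The factor $c$ in \eqref{eq: unit} lies in $M\cap\Kb=K'$, so its divisor on $W$ is vertical. Taking horizontal parts in \eqref{eq: unit} therefore gives $h^*E=qE$.

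By Lemma \ref{lem: weil}, a positive multiple of $E$ is the divisor of a function $w\in M$. This function is nonconstant, and it is regular on $p^{-1}(X\setminus S)$. As $p$ is finite and $X$ is normal, the minimal polynomial of $w$ over $\kk(X)$ has coefficients regular on $X\setminus S$. They lie in $\kk$ by \eqref{eq: const}. So $w$ is constant, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm: abelian} and \ref{thm: rho1}}\label{sec: main}

Notation \ref{not: setup} applies to both theorems. By Lemma \ref{lem: L}, we can write $K_X\equiv\pi^*B-aL$ with $B$ a rational class on $Y$ and $a>0$. Then
\begin{equation}\label{eq: R}
R_f\equiv K_X-f^*K_X\equiv\pi^*\Delta+a(q-1)L,\qquad\text{where }\Delta=B-g^*B.
\end{equation}

\begin{lemma}\label{lem: delta}
Under the hypotheses of Theorem \ref{thm: abelian} or \ref{thm: rho1}, we have $\Delta\equiv0$.
\end{lemma}

\begin{proof}
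If $\rho(Y)=1$ and $\delta_g=1$, then $g^*$ is the identity on $\N^1(Y)$ and we are done. So let $Y$ be an abelian variety.

The class $\pi^*B\equiv K_X+aL$ is nonnegative on $\NE(X)_{K_X\ge0}$. It is zero on rational curves, since $\pi$ contracts them. These two kinds of classes generate $\NE(X)$ by the cone theorem \cite[Theorem 3.7]{KM98}. Hence $B$ is nef.

Put $\theta=\pi_*(L^{d+1})\in\N^1(Y)$. By Lemma \ref{lem: L} and the projection formula,
\[
g_*\theta=\pi_*f_*(L^{d+1})=\frac{\deg f}{q^{d+1}}\,\theta=\frac{\deg g}{q}\,\theta.
\]
Since $g_*g^*=\deg g$ on $\N^1(Y)$, this means $g^*\theta=q\theta$. So $\theta=0$ by \eqref{eq: slow}. Now \eqref{eq: R} gives
\[
\pi_*(R_f\cdot L^d)\equiv(L^d\cdot X_y)\,\Delta,
\]
where $X_y$ is a general fibre and $L^d\cdot X_y>0$. As $R_f$ is effective and $L$ is nef, $\Delta$ is pseudo-effective.

Let $A$ be an ample divisor on $Y$. If $\Delta\not\equiv0$, then the numbers $(g^i)^*\Delta\cdot A^{m-1}$ are positive rational numbers with a common denominator. This is impossible, because for every $n$,
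\[
\sum_{i=0}^{n-1}(g^i)^*\Delta\cdot A^{m-1}=\big(B-(g^n)^*B\big)\cdot A^{m-1}\le B\cdot A^{m-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: abelian} and \ref{thm: rho1}]
By \eqref{eq: R} and Lemma \ref{lem: delta}, we have $R_f\equiv a(q-1)L$. This proves (1).

Every element of $V_f(R_f)$ is now numerically a multiple of $L$, so none is big by Lemma \ref{lem: L}. Together with Theorem \ref{thm: pos}, this gives
\[
0<\kappa_f(X,R_f)<\dim X.
\]
Let $t$ be a large prime and $R_t=\sum_{i=0}^{t-1}(f^i)^*R_f$. Then $f^*R_t\equiv qR_t$ and $\kappa(X,R_t)=\kappa_f(X,R_f)>0$. The polynomial $1+x+\dots+x^{t-1}$ is irreducible over $\Q$ and has degree greater than $\dim V_f(R_f)$. So its value at $f^*$ is invertible on $V_f(R_f)$, and $V_f(R_t)=V_f(R_f)$. Theorem \ref{thm: fibration}, applied to $R_t$, gives (2).
\end{proof}

\section{Proof of Theorem \ref{thm: toric} and Corollary \ref{cor: ksc}}\label{sec: further}

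\begin{proof}[Proof of Theorem \ref{thm: toric}]
Take $(F,\phi)$ as in Section \ref{subsec: twisted}, and write $D$ also for $D|_F$. Then $D\equiv-K_F$ is ample. The divisor $R_\phi-(q-1)D$ is effective and numerically trivial, hence zero. So Notation \ref{not: fibre} applies.

Take $u_1,\dots,u_d$ as in Proposition \ref{prop: units}. The forms $\omega_j=du_j/u_j$ have linearly independent residues, and after iteration $\phi^*\omega_j=q\omega_j$. Let $\GG\subseteq\hat\Omega^1_F(\log D)$ be the subsheaf they generate. By flatness and \eqref{eq: log}, we have $\phi^*\GG\cong\GG$. So $\rank\GG=h^0(F,\GG)=d$ by Lemma \ref{lem: rr}. Thus $\omega_1\wedge\dots\wedge\omega_d$ is a nonzero section of $K_F+D\equiv0$, and it vanishes nowhere. By reflexivity, the $\omega_j$ form a frame of $\hat\Omega^1_F(\log D)$.

The rest is standard (cf.~\cite{Win04}). The dual frame is a basis of the Lie algebra of the linear algebraic group $G=\Aut^0(F,D)$. It spans every tangent space of $F\setminus D$, so $G$ is transitive on $F\setminus D$. The group $G$ fixes each $\divi(u_j)$, and so it scales $u_j$ by a character. The resulting homomorphism $G\to\mathbb{G}_m^d$ has bijective differential, so $G$ is a torus. Being commutative and faithful, the action on $F\setminus D$ is simply transitive. Hence $(F,D)$ is a toric pair.

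Finally, $(F,D)$ is isomorphic to the base change of the toric pair over $\kk$ with the same fan. This isomorphism spreads out over a finite cover of a dense open subset of $Y$. So the general fibre is a toric pair as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: ksc}]
We argue as in \cite[Section 8]{MWY25}. KSC is insensitive to iteration, and it is known in the following cases:
\begin{enumerate}
\item[(a)] $\delta_f=1$, or $f^*H\equiv\delta_fH$ for an ample divisor $H$ \cite{KS16a};
\item[(b)] $X$ is an abelian variety \cite{KS16b,Sil17};
\item[(c)] $X$ is smooth and all eigenvalues of $f^*$ on $\N^1(X)$ have modulus greater than $1$ \cite[Main Theorem]{MZg24}.
\end{enumerate}
Moreover, if $X\dashrightarrow Z$ is $f$-equivariant and $\delta_f=\delta_{f|_Z}$, then KSC for $f|_Z$ implies KSC for $f$ \cite[Lemma 2.5]{MZ22}.

If $\rho(Y)=1$, then $f^2$ fixes both extremal rays of $\NE(X)$. So in either case we may assume that $g=f|_Y$ exists. By (a), we may also assume $\dim Y>0$. If $\delta_f=\delta_g$, apply (a) or (b) to $g$. If $\rho(Y)=1$ and $\delta_f>\delta_g>1$, apply (c). In the remaining cases Theorem \ref{thm: abelian} or \ref{thm: rho1} applies, and we use (a) for $f|_Z$.
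\end{proof}

\end{document}
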